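\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sieving and the Dimension of the Spectrum]{An Elementary Proof that Sieving Can Change the Dimension of the Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fillman and Luna that sieving a discrete Schr\"odinger operator can change the Hausdorff dimension of its spectrum.
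The proof needs only the band structure of periodic operators.
It produces an explicit limit-periodic potential whose spectrum has dimension zero, while each of its nontrivial sieves has spectrum of positive Lebesgue measure.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Setting and Main Results}

A bounded sequence $V:\bbZ\to\bbR$ determines a self-adjoint operator $H=\Delta+V$ on $\ell^2(\bbZ)$, given by
\[
[H\psi](n)=\psi(n+1)+\psi(n-1)+V(n)\psi(n).
\]
To \emph{sieve} $V$ by a factor $\ell\in\bbN=\{1,2,\ldots\}$ is to place $\ell-1$ zeros between any two consecutive entries. Thus the sieved potential has $V^{[\ell]}(\ell n)=V(n)$ for $n\in\bbZ$ and vanishes off $\ell\bbZ$. We write $H^{[\ell]}=\Delta+V^{[\ell]}$.

In many cases this operation leaves the Hausdorff dimension of the spectrum alone. For periodic $V$ the dimension is one for all $\ell$, and Fillman, Gradner, and Hendricks \cite{FGH} proved that it is zero for all $\ell$ when $V$ is a generic limit-periodic potential (a uniform limit of periodic ones). Fillman and Luna found that there are exceptions.

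\begin{theorem}[Fillman--Luna {\cite[Theorem~1.1]{FL}}]\label{t:main}
For a suitable bounded $V:\bbZ\to\bbR$, one has
\[
\dimH(\spec H)\neq\dimH(\spec H^{[\ell]})\qquad\text{for all }\ell\geq2.
\]
\end{theorem}

Their example is the Fibonacci Hamiltonian. The argument in \cite{FL} identifies the spectrum with a set of bounded orbits of the trace map and uses Kotani theory \cite{Kotani} to show that it is a Cantor set. It then obtains the dimension from the hyperbolicity of the trace map \cite{Cantat} and from results on its center-stable manifolds \cite{DMY}. The purpose of this note is to prove Theorem~\ref{t:main} without any of these tools, by means of a different example.

\subsection{Results for a Limit-Periodic Potential}

Start from $q_0=1$, $\delta_0=4$, and $V_0\equiv0$. For $k\geq0$, put
\[
q_{k+1}=q_k^2(q_k+1),\qquad \delta_{k+1}=4\cdot2^{-q_k},
\]
and let $V_{k+1}$ be the $q_{k+1}$-periodic sequence with
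\begin{equation}\label{eq:Vdef}
V_{k+1}(n)=V_k(n)+2j\delta_k\qquad\text{for } jq_k^2<n\leq(j+1)q_k^2,\quad j=0,1,\ldots,q_k.
\end{equation}
In other words, one period of $V_{k+1}$ is a staircase with $q_k+1$ steps, and each step consists of $q_k$ periods of $V_k$ raised by a constant. As $q_k$ divides $q_{k+1}$, we have $\|V_{k+1}-V_k\|_\infty=2q_k\delta_k$. All errors below are controlled by
\begin{equation}\label{eq:tdef}
t_k:=\sum_{j\geq k}q_{j+1}\|V_{j+1}-V_j\|_\infty=\sum_{j\geq k}2q_jq_{j+1}\delta_j.
\end{equation}
The integers $q_j$ increase strictly and satisfy $q_{j+1}\leq2q_j^3$. So, for fixed $N \geq 0$ and all $j\geq1$, the quantity $q_j^{N+1}q_{j+1}\delta_j$ is at most a fixed polynomial in $q_{j-1}$ times $2^{-q_{j-1}}$, and hence it is summable in $j$. It follows that $t_0<\infty$ and
\begin{equation}\label{eq:tsmall}
\lim_{k\to\infty}q_k^Nt_k=0\qquad\text{for every }N\geq0.
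\end{equation}
In particular, the $V_k$ converge uniformly to a bounded potential $V$, and
\begin{equation}\label{eq:tbounds}
\|V-V_k\|_\infty\leq t_k,\qquad \|V_k\|_\infty\leq t_0,\qquad \delta_k\leq t_k.
\end{equation}

\begin{theorem}\label{t:example}
For this potential $V$:
\begin{enumerate}
\item $\spec H$ has Hausdorff dimension zero.
\item $\spec H^{[\ell]}$ has positive Lebesgue measure for every $\ell\geq2$.
\end{enumerate}
\end{theorem}

The proof compares two scales. The bands of $\Delta+V_k$ are shorter than any power of $1/q_k$, which is why such low steps suffice to make the next spectrum thinner still. After sieving, however, there is always a band of length at least a constant times $q_k^{-2}$, and all later steps together are too low to remove that much measure.

\begin{remark}\mbox{}
\begin{enumerate}
\item The idea behind part (1) is due to Avila \cite{Avila}: add constants to a periodic potential so that each energy lies in a gap for one of the resulting potentials, and then concatenate long runs of all of them. See \cite{DFL,FGH} for later uses. Proposition~\ref{p:disc} below is a pointwise relative of the band estimate in \cite[Lemma~2.4]{Avila}. It lets us carry out this scheme with explicit parameters, and the polynomial growth $q_{k+1}\leq2q_k^3$ is what makes part (2) possible.
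\item Part (2) uses the energy $2\cos(\pi/\ell)$, whose special role is also the starting point in \cite{FL}. Expanding transfer matrices around an energy at which they are under control is a standard device (compare \cite{Simon,DT}), and so is counting bands in order to compare the measures of nearby spectra (compare \cite{AMS,Last}).
\item Sieving can also produce a set of positive measure from the null spectrum of the critical almost Mathieu operator. This can be seen from the much deeper analysis of the mosaic model in \cite{Mosaic}.
\item The paper \cite{FL} contains further results on the Fibonacci model, including one on local dimensions as $\ell\to\infty$. We do not reprove those, nor do we address the question raised there of whether sieving preserves Cantor spectrum.
\end{enumerate}
\end{remark}

\section{Transfer Matrix Formalism}

Given a potential $W$, an energy $E\in\bbR$, and integers $m<n$, let
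\[
A_E(n,m)=Y(E-W(n))\cdots Y(E-W(m+1)),\qquad Y(s)=\begin{bmatrix}s&-1\\1&0\end{bmatrix}.
\]
If $u:\bbZ\to\bbC$ solves $(\Delta+W)u=Eu$ and $\vec u(n):=(u(n+1),u(n))^\top$, then $\vec u(n)=A_E(n,m)\vec u(m)$.

Suppose that $W$ has period $q$, not necessarily minimal. The \emph{discriminant} $D(E)=\tr A_E(m+q,m)$ is a monic polynomial of degree $q$ that does not depend on $m$. We denote its set of real zeros by $Z$. Since $M+M^{-1}=(\tr M)I$ for any $2\times2$ matrix $M$ of determinant one, every solution obeys
\begin{equation}\label{eq:CH}
u(n+q)+u(n-q)=D(E)u(n).
\end{equation}

We rely on two textbook facts. The first can be found in \cite[Chapter~7]{Teschl}, and the second follows from a Neumann series for the resolvent.
\begin{itemize}
\item[(F1)] For $q$-periodic $W$, we have $\spec(\Delta+W)=\{E\in\bbR:|D(E)|\leq2\}$. This set is the union of $q$ compact intervals, called \emph{bands}, each of which contains a zero of $D$.
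\item[(F2)] For bounded real $W$ and $W'$, every point of $\spec(\Delta+W)$ lies within distance $\|W-W'\|_\infty$ of $\spec(\Delta+W')$.
\end{itemize}

The next inequality says that growth over any part of a period forces the discriminant to be large away from its zeros.

\begin{prop}\label{p:disc}
If $W$ is $q$-periodic and $0<n-m<q$, then
\[
|D(E)|\geq\|A_E(n,m)\|\,\dist(E,Z)\qquad\text{for all }E\in\bbR.
\]
\end{prop}

\begin{proof}
After a translation, we may take $m=0$. Let $J$ be the Hermitian $q\times q$ matrix obtained by restricting $\Delta+W$ to $\{1,\ldots,q\}$ with the boundary conditions $\phi(q+1)=i\phi(1)$ and $\phi(0)=-i\phi(q)$. An eigenvector of $J$ extends to a solution with $\phi(\cdot+q)=i\phi$, so \eqref{eq:CH} shows that its eigenvalue belongs to $Z$. Therefore
\begin{equation}\label{eq:J}
\|(J-E)\phi\|\geq\dist(E,Z)\,\|\phi\|\qquad\text{for all }\phi\in\bbC^q.
\end{equation}

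Let $u$ be any real solution at energy $E$. Then $\psi(j)=u(j)+iu(j-q)$ is also a solution, and \eqref{eq:CH} gives
\[
\psi(j+q)-i\psi(j)=D(E)u(j).
\]
Take $\phi$ to be the restriction of $\psi$ to $\{1,\ldots,q\}$. The vector $(J-E)\phi$ vanishes except at the sites $1$ and $q$, where its entries are, respectively,
\[
-i\psi(q)-\psi(0)=-iD(E)u(0)\qquad\text{and}\qquad i\psi(1)-\psi(q+1)=-D(E)u(1).
\]
Thus $\|(J-E)\phi\|=|D(E)|\,\|\vec u(0)\|$. On the other hand, $u=\operatorname{Re}\psi$ and $1\leq n<q$, so $\|\phi\|\geq\|\vec u(n)\|=\|A_E(n,0)\vec u(0)\|$. Since $\vec u(0)\in\bbR^2$ is arbitrary, the claim follows from \eqref{eq:J}.
\end{proof}

\section{Zero-Dimensional Spectrum}

Let $D_k$ be the discriminant of the $q_k$-periodic potential $V_k$, and let $Z_k$ be its set of zeros, which has at most $q_k$ elements.

\begin{prop}\label{p:thin}
If $k\geq0$ and $E\in\bbR$ satisfy $\dist(E,Z_k)\geq\delta_k$, then $|D_k(E)|\geq4$.
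\end{prop}

\begin{proof}
This holds for $k=0$, because $D_0(E)=E$ and $\delta_0=4$. Assume it holds for $k$, and let $E\in\bbR$. The $q_k+1$ open intervals of radius $\delta_k$ centered at the points $E-2j\delta_k$, $0\leq j\leq q_k$, are pairwise disjoint, so one of them misses $Z_k$. Fix such a $j$, and let $M$ be the transfer matrix of $V_k$ across $\{1,\ldots,q_k\}$ at energy $E-2j\delta_k$. By the inductive hypothesis $|\tr M|\geq4$, so $M$ has an eigenvalue of modulus at least $2$.

By \eqref{eq:Vdef}, the transfer matrix of $V_{k+1}$ at energy $E$ across the step $jq_k^2<n\leq(j+1)q_k^2$ is $M^{q_k}$, whose norm is at least $2^{q_k}$. This step has length $q_k^2<q_{k+1}$, so Proposition~\ref{p:disc} yields
\[
|D_{k+1}(E)|\geq2^{q_k}\dist(E,Z_{k+1}).
\]
The right-hand side is at least $4$ when $\dist(E,Z_{k+1})\geq\delta_{k+1}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:example}, part (1)}]
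By (F1) and Proposition~\ref{p:thin}, $\spec(\Delta+V_k)$ lies within distance $\delta_k$ of $Z_k$. By (F2) and \eqref{eq:tbounds}, $\spec H$ is then covered by $q_k$ intervals of length $4t_k$. For each $s>0$, \eqref{eq:tsmall} gives $q_k(4t_k)^s\to0$, so the $s$-dimensional Hausdorff measure of $\spec H$ vanishes.
\end{proof}

\section{A Long Band for Sieved Operators and Consequences}

In contrast with Proposition~\ref{p:thin}, a sieved periodic operator cannot have only very short bands.

\begin{prop}\label{p:band}
Given $\ell\geq2$ and $B>0$, there is $c>0$ such that, for every $q\in\bbN$ and every $q$-periodic $W$ with $\|W\|_\infty\leq B$, the spectrum of $\Delta+W^{[\ell]}$ contains an interval of length $cq^{-2}$.
\end{prop}

\begin{proof}
Put $E_0=2\cos(\pi/\ell)$. The eigenvalues $e^{\pm i\pi/\ell}$ of $Y(E_0)$ are distinct because $\ell\geq2$, so $Y(E_0)^\ell=-I$. Hence we can write $Y(E)^\ell=-(I+X)$, where $X=X(E)$ is a polynomial in $E$ that vanishes at $E_0$. Choose $c>0$, depending only on $\ell$ and $B$, so that for all $q \in \bbN$,
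\begin{equation}\label{eq:c}
q^2(1+B)\|X(E)\|\leq\tfrac12\qquad\text{whenever }|E-E_0|\leq cq^{-2}.
\end{equation}

The matrices $P(s)=\left[\begin{smallmatrix}1&-s\\0&1\end{smallmatrix}\right]$ satisfy $Y(E-s)=P(s)Y(E)$ and $P(s)P(s')=P(s+s')$. By the first identity, the discriminant $D$ of the $\ell q$-periodic potential $W^{[\ell]}$ is given by
\[
(-1)^qD(E)=\tr\bigl[P(W(q))(I+X)\cdots P(W(1))(I+X)\bigr].
\]
Multiply out the product. The term without $X$ has trace $2$. Each of the $\binom qr$ terms with $r\geq1$ factors of $X$ is, after a cyclic permutation, a product of $r$ matrices of the form $P(s)X$ with $|s|\leq qB$. For such $s$ we have $\|P(s)\|\leq q(1+B)$. So, if $|E-E_0|\leq cq^{-2}$, then \eqref{eq:c} gives
\[
|(-1)^qD(E)-2|\leq2\sum_{r=1}^q\binom qr\Bigl(\frac1{2q}\Bigr)^r\leq2(e^{1/2}-1)<2.
\]
Thus $D$ has no zero within distance $cq^{-2}$ of $E_0$. At $E_0$ itself, $X=0$ and $|D(E_0)|=2$. By (F1), some band contains both $E_0$ and a zero of $D$, and this band is longer than $cq^{-2}$.
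\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:example}, part (2)}]
Fix $\ell\geq2$, and write $\Sigma=\spec H^{[\ell]}$ and $\Sigma_k=\spec(\Delta+V_k^{[\ell]})$. Sieving preserves uniform distances, so by (F2), $\Sigma_j$ lies within distance $\|V_{j+1}-V_j\|_\infty$ of $\Sigma_{j+1}$. The latter set is a union of $\ell q_{j+1}$ intervals, whence
\[
\Leb(\Sigma_j)\leq\Leb(\Sigma_{j+1})+2\ell q_{j+1}\|V_{j+1}-V_j\|_\infty.
\]
Summing over $k\leq j<n$ and applying Proposition~\ref{p:band} with $B=t_0$, we obtain
\[
\Leb(\Sigma_n)\geq\Leb(\Sigma_k)-2\ell t_k\geq cq_k^{-2}-2\ell t_k\qquad\text{for all }n>k,
\]
with $c>0$ independent of $k$ and $n$. By (F2) and \eqref{eq:tbounds}, $\Sigma_n$ is contained in the closed $t_n$-neighborhood of $\Sigma$. Since $\Sigma$ is compact, the measure of that neighborhood tends to $\Leb(\Sigma)$ as $n\to\infty$. Consequently,
\[
\Leb(\Sigma)\geq cq_k^{-2}-2\ell t_k\qquad\text{for every }k,
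\]
and \eqref{eq:tsmall} shows that the right-hand side is positive for large $k$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:main}}]
A subset of $\bbR$ with positive measure has Hausdorff dimension one. Hence the potential of Theorem~\ref{t:example} has $\dimH(\spec H)=0$ and $\dimH(\spec H^{[\ell]})=1$ for all $\ell\geq2$.
\end{proof}

\end{document}
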